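# OPTIMAL CONFIDENCE ENVELOPES FOR THE FALSE DISCOVERY PROCESS

Claude

*Autonomous unpublished manuscript*

This paper determines how narrow a confidence envelope for the False Discovery Proportion (FDP) can be in the mixture model of Genovese and Wasserman [*Ann. Statist.* **32** (2004) 1035–1061]. We construct an envelope for $m$ tests that has finite-sample coverage $1-\alpha$ at all thresholds simultaneously, whatever the alternatives. For every concave $p$-value distribution, dense or sparse, and at every threshold, its width is asymptotically no larger, constant included, than that of any valid pointwise bound of level $\alpha/\log m$, even a bound tuned to the true distribution. We show that the factor $\log m$ cannot be reduced. We also derive optimal confidence thresholds and a sharp adaptive bound on the number of true nulls.

## Contents

1. Introduction
2. Preliminaries
3. A lower bound on the width
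4. An optimal confidence envelope
5. The price of simultaneity and adaptation
6. Confidence thresholds

Appendix

*AMS 2000 subject classifications.* 62H15, 62G10, 62G15.

*Key words and phrases.* Multiple testing, false discovery proportion, confidence envelope, adaptation.

**Notation index**

| Symbol | Description | Section |
|---|---|---|
| $a,\ \pi=1-a$ | Probabilities of a false and of a true null | 2.1 |
| $F,f$ and $G,g$ | Alternative and marginal $p$-value distributions | 2.1 |
| $V,\ R,\ \Gamma$ | False rejections, rejections, FDP | 2.1 |
| $W(t,L)$ | Optimal width | 2.3 |
| $J(\theta,q)$ | Dual upper bound on $W$ | 3.1 |
| $\mathcal Q$ | Dictionary of densities | 4.1 |
| $\overline V$ | The new envelope | 4.1 |

We write $I_t$ for the indicator function of $[0,t]$ and $\|\cdot\|$ for the $L^2[0,1]$ norm. Integrals without limits are over $[0,1]$.

**1. Introduction.** Controlling the False Discovery Rate [Benjamini and Hochberg (1995)] limits the FDP on average. A confidence envelope bounds it with high probability and at all thresholds, so the threshold can be chosen after seeing the data.

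Genovese and Wasserman (2004), henceforth GW, gave two envelopes. The first (their Theorem 6.2) is asymptotic, excludes the smallest thresholds, and requires the power of every test to tend to one rapidly. The second (their Theorem 6.3) is exact and inverts an arbitrary test of uniformity. They left open the choice of that test and the extension of their theory to sparse alternatives.

Much has been done since. Genovese and Wasserman (2006) and Goeman and Solari (2011) developed the exact construction, and Goeman, Hemerik and Solari (2021) proved that all admissible bounds arise from closed testing. Blanchard, Neuvial and Roquain (2020) and Katsevich and Ramdas (2020) gave other finite-sample envelopes. Meah, Blanchard and Roquain (2024) obtained envelopes with an iterated logarithm margin that are consistent under sparsity and adapt to the number of nulls. Dümbgen and Wellner (2023) gave refined bands for a distribution function, which can be applied to the null $p$-values. For recent extensions, see Périer, Blanchard, Döhler, Durand and Roquain (2026) and Périer, Blanchard and Durand (2026). We know of no earlier result that identifies the smallest attainable width.

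The closest work on optimality concerns the null proportion alone. Armstrong (2015) gave upper confidence bounds for it with the rate $(\log\log m/m)^{\beta/(2\beta+1)}$ over Hölder classes. He proved a matching lower bound in a related regression model and conjectured that a sharp constant exists there. Gao and Roquain (2026) proved a power optimality property for plug-in False Discovery Rate control.

In this paper we identify the smallest width, distribution by distribution, as the value $W$ of a convex program. Our results are as follows.

1. No valid bound of level $e^{-L}$ at the threshold $t$ is narrower than $W(t,L)$, to first order for large $L$ (Theorem 3.1).
2. A single explicit envelope is valid in finite samples at all thresholds (Theorem 4.1). It attains $W$ with $L=\log(\log m/\alpha)$ for every concave $F$, with no condition on smoothness, sparsity or signal strength (Theorem 4.2).
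3. Simultaneity in $t$ and adaptation to $F$ each force the factor $\log m$, although together they cost no more (Theorem 5.1). This includes the lower bound and the sharp constant in Armstrong's $p$-value problem, for concave $F$.
4. The resulting confidence thresholds lose the fewest possible rejections, in the same sense (Theorem 6.1).

Several ingredients are borrowed. Bounds from products of calibrated $p$-values appear in Vovk and Wang (2020), and shortcuts for sum tests in Tian et al. (2023). Martingales indexed by the threshold were used by Storey, Taylor and Siegmund (2004) and by Katsevich and Ramdas (2020). A benchmark for each individual function is in the spirit of Cai, Low and Xia (2013). The mixture argument of Section 5 follows Dümbgen and Spokoiny (2001) and Armstrong (2015).

## 2. Preliminaries.

2.1. *Model.* The pairs $(H_i,P_i)$, $1\le i\le m$, are i.i.d. with $H_i\sim\text{Bernoulli}(a)$, $0\le a<1$. The $p$-value $P_i$ is uniform if $H_i=0$ and has distribution $F$ if $H_i=1$. Only the $P_i$ are observed. Let $\pi=1-a$ and

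$$V(t)=\sum_i(1-H_i)I_t(P_i),\qquad R(t)=\sum_iI_t(P_i),\qquad \Gamma(t)=\frac{V(t)}{R(t)\vee1}.$$

Call the model *concave* if $F$ has a nonincreasing density $f$. The marginal distribution $G$ then has density $g=\pi+af$. Unless they are said to be fixed, $a$, $F$, $t$ and $\alpha$ may vary with $m$.

2.2. *Envelopes and honest bounds.* Since $R$ is observed, bounding $\Gamma$ is the same as bounding $V$. A $1-\alpha$ *envelope* is a function of the $p$-values and of $t$ that is at least $V(t)$ for all $t$ with probability at least $1-\alpha$.

We compare envelopes with bounds that need to hold at only one threshold. A statistic $B$ is an *honest bound of level $\gamma$ at $t$* if

$$\mathsf P_{a,F}\{V(t)>B\}\le\gamma\qquad\text{for all }a\text{ and all }F.$$

Its *width* is $B-V(t)$. An honest bound may be designed to be narrow at one particular model. The exact envelopes of GW are honest at every $t$.

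REMARK 2.1. The constant in GW's Theorem 6.2 is a quantile of $\sup_{0<t\le1}\mathbb B(t)/\sqrt t$, where $\mathbb B$ is a Brownian bridge. This supremum is infinite by the law of the iterated logarithm. If it is restricted to the range $[t_m,1]$ that their theorem covers, the margin for $V(t)$ has order $\sqrt{mt\log\log(1/t_m)}$.

2.3. *The benchmark.* For a positive integrable $u$ with $\kappa=\int u$, let

$$(1)\qquad D(u)=\int u\log\frac u\kappa=\min_{v>0}\int\Big(u\log\frac uv-u+v\Big).$$

For a concave model, $0<t\le1$ and $L>0$, define

$$(2)\qquad W(t,L)=m\sup\Big\{\int_0^t(u-\pi):\ u\text{ nonincreasing},\ \pi\le u\le g,\ mD(u)\le L\Big\}.$$

To interpret this, *relabel by $u$*: declare each false null with $P_i=x$ to be true, independently, with probability $(u(x)-\pi)/(g(x)-\pi)$. Let $H_i^*$ and $V^*$ denote the new labels and counts. The pair $(H_i^*,P_i)$ has density $u$ on $\{H_i^*=0\}$ and $g-u$ on $\{H_i^*=1\}$. The process $V^*-V$ is nondecreasing, and its value at $t$ is Binomial$(m,\int_0^t(u-\pi))$. Thus $W$ is the largest expected number of alternatives below $t$ that can pass for nulls while the nulls stay within divergence $L$ of uniformity.

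Because $u-\pi$ is nonnegative and nonincreasing, and $D$ is convex with $D(\pi)=0$, for $0<\lambda\le1$ we have

$$(3)\qquad \lambda W(t,L)\le W(\lambda t,L)\le W(t,L),\qquad W(t,\lambda L)\ge\lambda W(t,L).$$

We also use the Taylor bounds

$$(4)\qquad \frac{(x-y)^2}{2(x\vee y)}\le x\log\frac xy-x+y\le\frac{(x-y)^2}{2(x\wedge y)},\qquad x,y>0.$$

## 3. A lower bound on the width.

3.1. *Duality.* Fix a concave model, $t$ and $L$. For $\theta>0$ and a probability density $q$ bounded away from zero, put

$$\psi=(\theta I_t-\log q)_+,\qquad J(\theta,q)=\frac{L+m\int\psi g}{\theta}-m\pi t.$$

With $\tilde q=q\wedge e^{\theta I_t}$ we have $\psi=\theta I_t-\log\tilde q$. Hence

$$(5)\qquad \theta J(\theta,q)=L+m\int\psi\,af-m\pi\int\log\tilde q.$$

The last two terms are nonnegative, since $\int\tilde q\le1$. In particular $\theta J\ge L$.

LEMMA 3.1. (i) *For all $\theta$ and $q$, $W(t,L)\le J(\theta,q)$.*

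(ii) *For each $\theta>0$ there is a unique $\kappa\in[\pi,1]$ such that $q_\theta=(g/\kappa)\wedge e^{\theta I_t}$ is a probability density. Put $u=\kappa q_\theta$, $K=mD(u)$ and $w=m\int_0^t(u-\pi)$. Then*

$$J(\theta,q_\theta)=w+(L-K)/\theta\qquad\text{and}\qquad\theta w\ge K.$$

(iii) *Let $M\ge1$. There is a $\theta\in(0,L]$ for which $K\le L$, $\theta w\le ML$, and at least one of the equalities $K=L$, $\theta w=ML$, $\theta=L$ holds. For this $\theta$,*

$$w\le W(t,L)\le J(\theta,q_\theta)\le(1+1/M)w+1.$$

PROOF. For $u$ feasible in (2), Gibbs' inequality gives

$$(6)\qquad\theta\int_0^tu\le\int u\log q+\int u\psi\le D(u)+\int g\psi.$$

This proves (i).

The integral of $(g/\kappa)\wedge e^{\theta I_t}$ is continuous in $(\theta,\kappa)$. It is at least 1 at $\kappa=\pi$ and at most 1 at $\kappa=1$. It is strictly decreasing in $\kappa$ wherever it is below $\int e^{\theta I_t}$, which exceeds 1. So $\kappa$ exists, is unique and is continuous in $\theta$. For $q=q_\theta$ we have $\psi=\theta I_t-\log q_\theta$, and $\psi>0$ only where $u=g$. Both steps of (6) are then equalities, which gives the formula for $J$. The bound $\theta w\ge K$ is the inequality $\theta J\ge L$.

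Finally, $K$ and $w$ are continuous in $\theta$, and $K\le\theta w\le\theta m$. Take the smallest $\theta$ at which one of the three equalities holds. Then $u$ is feasible, so $w\le W$, and $(L-K)/\theta\le w/M+1$. $\square$

3.2. *The lower bound.*

THEOREM 3.1. *For every $\varepsilon>0$ there are constants $C$ and $L_0$ with the following property. For all $m$, all concave models, all $t\in(0,1]$, all $L\ge L_0$ and every honest bound $B$ of level $e^{-L}$ at $t$,*

$$\mathsf P\{B-V(t)\ge(1-\varepsilon)W(t,L)-C\}\ge1-\varepsilon.$$

PROOF. Otherwise the claim fails along a sequence with $L\to\infty$ and $C\to\infty$. Since $B\ge V(t)$ with probability tending to one, we must have $W\to\infty$. Apply Lemma 3.2 with $\eta=\varepsilon\wedge\frac12$ and $E=\{V(t)>B\}$. With probability tending to one, $B\ge V^*(t)\ge V(t)+(1-\varepsilon)W$, a contradiction. $\square$

LEMMA 3.2. *Suppose that $L\to\infty$ and $W=W(t,L)\to\infty$, and fix $\eta\in(0,1)$. There are relabelings such that:*

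(i) $\mathsf P\{V^*(t)-V(t)\ge(1-\eta)W\}\to1$;

(ii) *if an event $E$ has probability at most $e^{-L}$ under every model, then the probability that the relabeled data lie in $E$ tends to zero.*

PROOF. Apply Lemma 3.1(iii) with $(1-\eta/4)L$ in place of $L$ and $M=4/\eta$, and relabel by the resulting $u$. By (3), $w\ge(1-\eta/2)W-1$. Since $V^*(t)-V(t)$ is binomial with mean $w$, (i) follows. Also $\theta\le ML/w=o(L)$.

Consider the model with $a'=1-\kappa$ and $a'f'=g-u$. The log likelihood ratio of the relabeled data with respect to this model is

$$\Lambda=\sum_i(1-H_i^*)\log q_\theta(P_i).$$

Its mean is $K\le(1-\eta/4)L$. For $0<x\le e^\theta$,

$$(7)\qquad x\log^2x\le(2+\theta)(x\log x-x+1).$$

Indeed, $y-1+e^{-y}\ge y^2/(2+y_+)$ for all real $y$, and we take $y=\log x$. Hence $\operatorname{Var}\Lambda\le(2+\theta)K=o(L^2)$. The probability in (ii) is at most

$$\mathsf P\{\Lambda>(1-\eta/8)L\}+e^{(1-\eta/8)L}e^{-L},$$

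which tends to zero by Chebyshev's inequality. $\square$

3.3. *Evaluating the benchmark.* In this subsection the models are concave and $\pi$ is bounded away from zero. At small thresholds, $W$ is governed by the fluctuations of the nulls.

PROPOSITION 3.1. *Let $\tau=\sqrt{2L/(m\pi t)}$. Suppose that $t\to0$, $\tau\to0$, $af(t)\ge\tau$ and $a(1-F(1/2))=o(\tau)$. Then $W(t,L)\sim\sqrt{2m\pi tL}$.*

PROOF. By (1) and (4), $u=\pi(1+\tau I_t)$ is feasible. So $W\ge m\pi t\tau=\sqrt{2m\pi tL}$. For the converse, take

$$(8)\qquad q=1+\tau I_t-2t\tau(1-I_{1/2}),\qquad\theta=\log(1+\tau).$$

Then $\tilde q=q$ and $-m\pi\int\log q\sim m\pi t\tau^2/2=L$. The function $\psi$ vanishes on $[0,1/2]$ and is $O(t\tau)$ elsewhere, so $m\int\psi\,af=o(L)$. By (5), $J\sim2L/\tau=\sqrt{2m\pi tL}$. $\square$

At fixed thresholds, $W$ is governed by the uncertainty about $\pi$. For $A,\beta>0$, let $d(\beta)$ be the solution $d$ of $m\int_0^\infty(d-Ay^\beta)_+^2\,dy=2\pi L$, that is,

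$$(9)\qquad d(\beta)=\left[\frac{\pi(\beta+1)(2\beta+1)A^{1/\beta}}{\beta^2}\,\frac Lm\right]^{\beta/(2\beta+1)}.$$

PROPOSITION 3.2. *Fix $t\in(0,1]$ and $A>0$. Let $L=o(m)$, and let $\beta$ stay in a compact subset of $(0,\infty)$. If*

$$(10)\qquad af(1-y)\le Ay^\beta\qquad\text{for }0<y<1/2,$$

*then $W(t,L)\le(1+o(1))\,mt\,d(\beta)$. If the model and $\beta$ are fixed and $af(1-y)\sim Ay^\beta$ as $y\to0$, then $W(t,L)\sim mt\,d(\beta)$.*

PROOF. Let $u$ be feasible, with $\kappa=\int u$. By (1), (4) and Pinsker's inequality,

$$(11)\qquad\int(\kappa-g)_+^2\le\frac{2\kappa L}m,\qquad\int|u-\kappa|\le\sqrt{\frac{2L}m}.$$

Under (10), the first bound gives $\kappa-\pi\to0$, and then $\kappa-\pi\le(1+o(1))d(\beta)$. The second bound is $o(d(\beta))$. This proves the first claim. Only small $y$ are involved, so the same argument gives the upper bound in the second claim.

For the lower bound, fix $\eta\in(0,1)$, put $d'=(1-\eta)d(\beta)$ and take $u=g\wedge(\pi+d')$. By (1) and (4), $mD(u)\le m\int(d'-af)_+^2/(2\pi)\le L$ for large $m$. Also $\int_0^t(u-\pi)\sim td'$. $\square$

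## 4. An optimal confidence envelope.

4.1. *Construction.* Lemma 3.1 suggests testing the nulls with the likelihood ratio $q_\theta$, which is unknown. We replace it by a dictionary small enough for a union bound. From now on $m\ge3$, and

$$L=\log\frac{\log m}\alpha,\qquad k=\lceil\sqrt L\,\rceil,\qquad\mathcal M=\{(1+1/k)^{-i}:i\ge1\}\cap[1/m,1).$$

Let $b_y=yI_{1/y}$. The dictionary $\mathcal Q$ contains two kinds of nonincreasing probability densities.

*Harmonic densities.* For $\mu\in\mathcal M$ and $j\in\{1,\ldots,k^2\}$, with $r=\mu/(j+1)$,

$$q(x)=1-\mu+\min(e^j,r/x)\,I_r(x).$$

*Step densities.* For $\mu\in\mathcal M$ and $y_1,\ldots,y_k,z_1,\ldots,z_k$ in $\{iL/(km\mu^2):i=1,\ldots,k^3\}\cap[1,\infty)$,

$$q(x)=1+\frac\mu k\sum_{l=1}^k\big[b_{y_l}(x)-b_{z_l}(1-x)\big],$$

provided that $\inf q>0$.

There are at most $2k(k^2+k^{6k})\log m$ such densities. Therefore, uniformly in $\alpha$,

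$$(12)\qquad\ell\equiv\log(|\mathcal Q|/\alpha)\le L+O(k\log k)=(1+o(1))L.$$

Let $q^{(s)}$ be the density obtained by replacing $q$ on $[0,s]$ by its average there, with $q^{(0)}=q$. Define

$$(13)\qquad\overline V(t)=\inf_{q\in\mathcal Q,\ 0\le s\le1,\ \theta>0}\ \frac1\theta\Big[\ell+\sum_{i=1}^m\big(\theta I_t(P_i)-\log q^{(s)}(P_i)\big)_+\Big].$$

The corresponding FDP envelope is $\overline\Gamma=\overline V/(R\vee1)$. The Appendix reduces (13) to a finite minimum.

THEOREM 4.1. *Suppose only that, given $H_1,\ldots,H_m$, the null $p$-values are independent and stochastically at least as large as uniform. Then for all $m\ge3$ and $\alpha\in(0,1)$,*

$$\mathsf P\{\Gamma(t)\le\overline\Gamma(t)\text{ and }V(t)\le\overline V(t)\text{ for all }t\in[0,1]\}\ge1-\alpha.$$

PROOF. Condition on the $H_i$. We may assume that the null $p$-values satisfy $P_i\ge U_i$, with the $U_i$ i.i.d. uniform. Fix $q\in\mathcal Q$. Since $q^{(s)}(U_i)=\mathsf E(q(U_i)\mid U_i\vee s)$, the product $\prod_{H_i=0}q^{(s)}(U_i)$ is a nonnegative reverse martingale in $s$. It is right-continuous and has mean one. By Doob's inequality, it exceeds $e^\ell$ for some $s$ with probability at most $e^{-\ell}$.

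Each $q^{(s)}$ is nonincreasing. So, with probability at least $1-\alpha$,

$$(14)\qquad\sum_{H_i=0}\log q^{(s)}(P_i)\le\ell\qquad\text{for all }q\in\mathcal Q\text{ and all }s.$$

On this event, for all $t$, $\theta$, $q$ and $s$,

$$\theta V(t)\le\ell+\sum_{H_i=0}\big(\theta I_t(P_i)-\log q^{(s)}(P_i)\big)\le\ell+\sum_i\big(\theta I_t(P_i)-\log q^{(s)}(P_i)\big)_+.\qquad\square$$

REMARK 4.1. The event (14) defines a level $\alpha$ test of uniformity. The exact envelope that GW's Theorem 6.3 builds from this test lies below $\overline\Gamma$, so Theorem 4.2 applies to it too. This gives an asymptotically optimal choice for the test in their Remark 6.3.

4.2. *Width of the envelope.* The following is our main result.

THEOREM 4.2. *For every $\varepsilon>0$ and $a_0<1$ there are constants $C$ and $m_0$ with the following property. For all $m\ge m_0$, all $\alpha\in[e^{-m},1)$, all concave models with $a\le a_0$, and all $t\in(0,1]$,*

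$$\mathsf P\{\overline V(t)-V(t)\le(1+\varepsilon)W(t,L)+C\}\ge1-\varepsilon.$$

PROOF. Suppose the claim fails along a sequence with $m\to\infty$ and $C\to\infty$. Choose $M$ with $(1+1/M)(1+2/M)<1+\varepsilon$. Take $\theta'$ and $q'$ from Lemma 4.1 below, and let $\psi$, $\tilde q$ and $J$ refer to this pair. By (13),

$$\overline V(t)-V(t)\le Z\equiv\frac{\ell+\sum_iX_i}{\theta'},\qquad X_i=H_i\psi(P_i)-(1-H_i)\log\tilde q(P_i).$$

By (5), $m\mathsf EX_1=\theta'J-L$. Since $1/\theta'\le J/L$, (12) gives $\mathsf EZ\le(1+o(1))J$.

Let $q_0=(1-a_0)/2$. Then $\tilde q\ge q_0$ and $\psi\le\theta'+2/q_0$. Also $\log^2x\le(2/q_0)(x-1-\log x)$ for $x\ge q_0$. Using $\int\tilde q\le1$ and (5),

$$m\mathsf EX_1^2=m\int\psi^2af+m\pi\int\log^2\tilde q\le(\theta'+2/q_0)\,\theta'J.$$

Hence

$$(15)\qquad\operatorname{Var}Z\le J+\frac{2J^2}{q_0L}.$$

Since $L\to\infty$ and $C\to\infty$, Chebyshev's inequality gives $\mathsf P\{Z>(1+1/M)J+C/2\}\to0$. By Lemma 4.1, $(1+1/M)J+C/2\le(1+\varepsilon)W+C$ eventually. This is a contradiction. $\square$

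LEMMA 4.1. *Fix $M\ge1$ and consider a sequence of problems as in Theorem 4.2, with $m\to\infty$. Along a subsequence, there are $\theta'>0$ and $q'=q^{(s)}$, with $q\in\mathcal Q$, such that $q'\ge(1-a_0)/2$ and*

$$J(\theta',q')\le(1+2/M+o(1))\,W(t,L)+2.$$

PROOF. Take $\theta,\kappa,u,K,w$ from Lemma 3.1(iii). Write $q_*=q_\theta$ and $J_*=J(\theta,q_*)$, so that $J_*\le(1+1/M)W+1$. Define

$$\rho(x)=(q_*(x)-1)_+,\qquad\sigma(y)=(1-q_*(1-y))_+,\qquad\mu_*=\int\rho=\int\sigma.$$

Both functions are nonincreasing, and $\rho$ vanishes beyond $t$. Let $s_0=\sup\{x\le t:g(x)>\kappa e^\theta\}$, with $\sup\varnothing=0$. Then $q_*=e^\theta$ on $(0,s_0)$. Since $w\ge m\kappa\mu_*$ and $\theta w\le ML$,

$$(16)\qquad s_0(e^\theta-1)\le\mu_*,\qquad\theta m\mu_*\le ML/\pi.$$

If $\theta$ is bounded, then eventually $\theta<L$. In that event $K=L$ or $\theta w=ML$, and either way $\theta w\ge L$.

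After passing to a subsequence, one of the three cases below holds. In the first two, $m\mu_*=o(L)$, and we begin with a step common to both.

Because $L=O(m)$, we can choose $\mu\in\mathcal M$ with $\mu_*=o(\mu)$ and $m\mu=o(L)$, so that $\mu\to0$. Let $q$ be the harmonic density with this $\mu$ and $j=\lceil\theta\rceil\le k^2$. Every $q'=q^{(s)}$ is at least $1-\mu$. By (5), for any $\theta'>0$,

$$\theta'J(\theta',q')\le L+2m\mu+m\int_0^t(\theta'-\log^+q')_+\,af,$$

whereas

$$\theta J_*\ge L+m\int_0^t(\theta-\log^+q_*)\,af.$$

We will therefore have $J(\theta',q')\le(1+o(1))J_*$ once we find $s$ and $\theta'\sim\theta$ such that

$$(17)\qquad\int_0^t(\theta'-\log^+q')_+\,af\le\int_0^t(\theta-\log^+q_*)\,af+o(L/m).$$

*Case 1: $m\mu_*=o(L)$ and $\theta\to\infty$.* Monotonicity gives $x\rho(x)\le\mu_*\le(j+1)r$. Hence

$$q_*(x)\le\min\{e^j,\ 1+(j+1)r/x\}\le(j+2)\max\{1,q(x)\}.$$

So (17) holds with $s=0$ and $\theta'=\theta-\log(j+2)$.

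*Case 2: $m\mu_*=o(L)$ and $\theta$ is bounded.* Take $s=s_0$ and $\theta'=\theta$. We have $\theta\ge L/w\ge L/m$, so $s_0\le m\mu_*/L\to0$ by (16). Also $\mu\ge r\ge2\mu_*$ eventually.

We claim that $q'\ge e^\theta$ on $(0,s_0]$. If $s_0\ge r$, its value there is

$$1+\mu(1-s_0)/s_0\ge1+\mu_*/s_0\ge e^\theta.$$

If $0<s_0<r$, its value is at least $q(s_0)\ge\frac12+\min(e^j,r/s_0)$. This is at least $e^\theta$, because $r/s_0\ge\max\{1,2(e^\theta-1)\}\ge e^\theta-\frac12$.

On $(s_0,t]$ we have $af\le e^\theta$. There the left integrand in (17) exceeds the right one by at most $af\log^+q_*\le e^\theta\rho$. The integral of this is at most $e^\theta\mu_*=o(L/m)$, and (17) follows.

*Case 3: $m\mu_*/L$ is bounded away from zero.* By (16), $\theta$ is bounded and $\sup\rho\le\theta e^\theta=O(L/(m\mu_*))$. Next, $\sup\sigma\le(\kappa-\pi)/\kappa$. The set $\{\rho>0\}$ has length at least $\mu_*/(e^\theta-1)$, so $w\ge m(\kappa-\pi)\mu_*/(\theta e^\theta)$. Together with $\theta w\le ML$, this gives

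$$(18)\qquad\sup\rho+\sup\sigma=O\big(L/(m\mu_*)\big).$$

Choose $\mu\in\mathcal M$ with $\mu_*/(1+1/k)\le\mu\le\mu_*$, and put $\lambda=L/(m\mu^2)$. Note that $\mu\lambda=O(1)$.

A nonincreasing density is a mixture of uniform densities. Thus $\rho/\mu_*=\mathsf E\,b_Y$ a.e., where $1\le Y\le1/s_0$ and $\mathsf EY=\sup\rho/\mu_*=O(\lambda)$. Since $\int b_yb_z=y\wedge z$, any two such mixtures satisfy

$$(19)\qquad\|\mathsf E\,b_Y-\mathsf E\,b_{Y'}\|^2=\int_0^\infty\big(\mathsf P\{Y>v\}-\mathsf P\{Y'>v\}\big)^2\,dv.$$

Let $\bar y_l$ be the average of the quantile function of $Y$ over $((l-1)/k,l/k)$. The uniform distribution on $\bar y_1,\ldots,\bar y_k$ has mean $\mathsf EY$, and its survival function is within $1/k$ of that of $Y$. For these two distributions, (19) is at most $2\mathsf EY/k=O(\lambda/k)$.

Round $\bar y_l$ up to a multiple $y_l$ of $\lambda/k$. Since $\bar y_l\le k\mathsf EY$, eventually $y_l\le k^2\lambda$, as the dictionary requires. Put $y_l'=y_l\wedge(1/s_0)$, so that $\bar y_l\le y_l'\le\bar y_l+\lambda/k$. By (19), replacing the $\bar y_l$ by the $y'_l$ moves the mixture by a squared distance of at most $\lambda/k$.

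Let $\rho'=(\mu/k)\sum_lb_{y_l'}$. By (18), $\|(1-\mu/\mu_*)\rho\|^2=O(L/(mk^2))$. Therefore

$$(20)\qquad m\|\rho'-\rho\|^2=O(L/k),\qquad\tfrac12\sup\rho\le\sup\rho'\le\sup\rho+O(1/k).$$

The support of $\rho'$ is contained in that of $\rho$, and $\rho'$ equals its maximum on $[0,s_0]$.

Apply the same construction to $\sigma$, without the cap $1/s_0$, to obtain $z_l$ and $\sigma'$. Then (20) and the inclusion of supports hold for $\sigma'$ as well. Since $1-\sup\sigma\ge\pi$, the step density $q$ with parameters $\mu,y_l,z_l$ eventually belongs to $\mathcal Q$. Averaging $b_y$ over $[0,s_0]$ gives $b_{y\wedge(1/s_0)}$. Hence

$$q'(x)\equiv q^{(s_0)}(x)=1+\rho'(x)-\sigma'(1-x)\ge\pi-o(1),\qquad m\|q'-q_*\|^2=o(L).$$

Put $\theta'=\log\sup q'$ if $s_0>0$, and $\theta'=\theta\vee\log\sup q'$ if $s_0=0$. By (20) and the concavity of the logarithm, $\theta'\ge\theta/2$.

The function $\theta'I_t-\log q'$ is nonnegative. It vanishes a.e. on $\{u<g\}$, because that set lies in $[0,s_0]\cup\{x>t:q_*(x)=1\}$. So we may replace $g$ by $u$ in the definition of $J(\theta',q')$. Using (4),

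$$\theta'\big(J(\theta',q')-w\big)=L-m\int u\log q'=L-K+m\kappa\int q_*\log\frac{q_*}{q'}=L-K+o(L).$$

If $K=L$, then $J(\theta',q')-w=o(L/\theta)=o(w)$. Otherwise $\theta w=ML$, and $J(\theta',q')-w\le(2/M+o(1))w$. Since $w\le W$, the lemma follows. $\square$

Theorems 3.1 and 4.2 combine into a comparison that does not mention $W$.

COROLLARY 4.1. *In the setting of Theorem 4.2, with larger $C$ and $m_0$, every honest bound $B$ of level $\alpha/\log m$ at $t$ satisfies*

$$\mathsf P\big\{\overline V(t)-V(t)\le(1+\varepsilon)(B-V(t))+C\big\}\ge1-\varepsilon.$$

*Along sequences with $\log(1/\alpha)/\log\log m\to\infty$, the same holds eventually for honest bounds of level $\alpha$.*

For the last statement, note that $W(t,\log(1/\alpha))\ge(1-o(1))W(t,L)$ by (3).

REMARK 4.2. The law of $\overline V$ depends only on $G$. When $a$ is not identifiable, the theorems apply to every concave representation of $G$ with $a\le a_0$. The pure one, with $\pi=\inf g$, is the most informative.

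REMARK 4.3. The dictionary is sized for the proof, and the $o(1)$ in (12) decays slowly. We make no claim of improvement for moderate $m$. For fixed $\alpha$, one can run (13) at level $\alpha/\log\log m$, spend the rest of $\alpha$ on any other envelope, and take the minimum. By (3), Theorem 4.2 still holds for the result.

**5. The price of simultaneity and adaptation.** One would like Corollary 4.1 to hold for fixed $\alpha$ without the factor $\log m$. We show that no envelope has this property, for two separate reasons. Throughout the section $\alpha$ is fixed, so $L\sim\log\log m$.

THEOREM 5.1. *Let $\varepsilon>0$.*

(i) *Let $a=1/2$ and $F(x)=\sqrt{2x}\wedge1$. Let $\widetilde V$ be any sequence of envelopes with coverage $1-\alpha$ under this one model. There are thresholds $t=t_m$ with $W(t,L)\sim\sqrt{2m\pi tL}\to\infty$ and*

$$\liminf_{m\to\infty}\mathsf P\{\widetilde V(t)-V(t)\ge(1-\varepsilon)W(t,L)\}\ge1-\alpha.$$

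(ii) *Fix $t\in(0,1]$, $A>0$ and $0<\beta_-<\beta_+$. Let $B$ be any sequence of bounds for $V(t)$ with coverage $1-\alpha$ under all concave models. There are $\beta=\beta_m\in[\beta_-,\beta_+]$ and concave models satisfying (10), with $a\to1/2$, such that*

$$\liminf_{m\to\infty}\mathsf P\{B-V(t)\ge(1-\varepsilon)\,mt\,d(\beta)\}\ge1-\alpha.$$

PROOF. Fix a small $\eta>0$. In both parts we apply Lemma 5.1 below with $N\asymp\log m/\log\log m$, so that $\log N\sim L$.

(i) For $1\le j\le N=\lfloor\log m/(4\log\log m)\rfloor$, let

$$t_j=m^{-1/2}(\log m)^{-j},\qquad\tau_j=(1-\eta)\sqrt{2L/(m\pi t_j)}.$$

Let $q_j$ be the density (8) with $t=t_j$ and $\tau=\tau_j$. Then $m\pi\int q_j\log q_j\sim(1-\eta)^2L$. For $i\ne j$,

$$m\int(q_i-1)(q_j-1)=m\tau_i\tau_j(t_i\wedge t_j+2t_it_j)=O\big(L/\sqrt{\log m}\big).$$

By Lemma 5.1, $\widetilde V$ has coverage at least $1-\alpha-o(1)$ under some $\mathsf P_j$. Under $\mathsf P_j$, $V(t_j)=m\pi t_j(1+\tau_j)+O_P(\sqrt{mt_j})$. So with $\mathsf P_j$-probability at least $1-\alpha-o(1)$,

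$$(21)\qquad\widetilde V(t_j)\ge m\pi t_j+(1-2\eta)\sqrt{2m\pi t_jL}.$$

This event depends only on the $p$-values, whose density under $\mathsf P_j$ is $g+\pi(q_j-1)$. Since $m\int(q_j-1)^2/g=O(L\sqrt{t_j})\to0$, their joint laws under $\mathsf P_j$ and $\mathsf P$ differ by $o(1)$ in total variation. Hence (21) also has $\mathsf P$-probability at least $1-\alpha-o(1)$. Under $\mathsf P$, $V(t_j)=m\pi t_j+O_P(\sqrt{mt_j})$. Proposition 3.1 applies at $t_j$ and completes the proof of (i).

(ii) Start from the model with $a=1/2$ and $F$ uniform on $[0,1/2]$. Choose $\beta_j\in[\beta_-,\beta_+]$ so that the numbers $1/(2\beta_j+1)$ are spaced $\log\log m/\log m$ apart. Put $d_j=(1-\eta)d(\beta_j)$, computed with $\pi=1/2$, and $h_j=(d_j/A)^{1/\beta_j}$. Then $h_j\asymp(L/m)^{1/(2\beta_j+1)}$ and $md_j^2h_j\asymp L$. Distinct $h_j$ differ by a factor of order at least $\log m$. Let

$$\sigma_j(y)=2(d_j-Ay^{\beta_j})_+,\qquad q_j(x)=1+2I_{1/2}(x)\int\sigma_j-\sigma_j(1-x).$$

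By the definition of $d(\beta)$, $m\pi\int q_j\log q_j\le(1+o(1))(1-\eta)^2L$. For $i\ne j$,

$$m\int(q_i-1)(q_j-1)=O\big(md_id_j(h_i\wedge h_j)\big)=O\big(L/\sqrt{\log m}\big).$$

By Lemma 5.1, $\mathsf P_j\{V(t)>B\}\le\alpha+o(1)$ for some $j$.

Under $\mathsf P_j$ the $p$-values have the nonincreasing density $g_j=q_j/2+I_{1/2}$. This is also the marginal density of the concave model with $\pi_j=1/2-d_j$ and $a_jf_j=g_j-\pi_j$. That model satisfies (10), because $a_jf_j(1-y)=d_j\wedge Ay^{\beta_j}$ for $y<1/2$.

Relabeling this model by $u=q_j/2$ gives data with law $\mathsf P_j$. So $B\ge V^*(t)$ with probability at least $1-\alpha-o(1)$. Finally, $V^*(t)-V(t)$ is binomial with mean $m\int_0^t(u-\pi_j)\ge mtd_j\to\infty$. Since $\pi_j\to1/2$, the claim follows. $\square$

LEMMA 5.1. *Fix a model and $\eta\in(0,1)$. Let $q_1,\ldots,q_N$ be probability densities with $N\to\infty$ and $\max_j\sup|q_j-1|\to0$. Suppose that*

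$$\max_j\,m\pi\int q_j\log q_j\le(1-\eta)\log N,\qquad\max_{i\ne j}\,m\int(q_i-1)(q_j-1)\to0.$$

*Let $\mathsf P_j$ be the law of the labels and $p$-values when the null density is changed to $q_j$. Then $\min_j\mathsf P_j(E)\le\mathsf P(E)+o(1)$, uniformly over events $E$.*

PROOF. Let $\Lambda_j=\log(d\mathsf P_j/d\mathsf P)$, and let $X_j$ equal $e^{\Lambda_j}$ if $\Lambda_j\le(1-\eta/2)\log N$ and zero otherwise. By (7) and Chebyshev's inequality under $\mathsf P_j$, $\mathsf EX_j\to1$ uniformly in $j$. Also $\mathsf EX_j^2\le N^{1-\eta/2}$, and for $i\ne j$,

$$\mathsf EX_iX_j\le\Big(1+\pi\int(q_i-1)(q_j-1)\Big)^m\le1+o(1).$$

Hence $\overline X=N^{-1}\sum_jX_j\to1$ in $L^2(\mathsf P)$. It follows that

$$N^{-1}\sum_j\mathsf P_j(E)\le\mathsf E(\overline X;E)+o(1)=\mathsf P(E)+o(1).\qquad\square$$

REMARK 5.1. Fix $\gamma\in(0,1)$ and take the model and thresholds of part (i). Use in (13) the single pair (8), with $s=0$ and with $\gamma L$ in place of both $L$ and $\ell$. By Markov's inequality, this is an honest bound of level $(\alpha/\log m)^\gamma$. By the proof of Proposition 3.1 and (15), its width is $(\sqrt\gamma+o_P(1))W(t,L)$. So no envelope satisfies Corollary 4.1 with $\log m$ replaced by a smaller power of $\log m$.

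REMARK 5.2. At $t=1$, $V(t)$ is the number of true nulls. By Theorem 4.2 and Proposition 3.2, $\overline V(1)$ exceeds it by at most $(1+o_P(1))\,m\,d(\beta)$ under (10), without knowledge of $A$ or $\beta$. Part (ii) shows that the constant in (9) cannot be lowered. This is the counterpart, for $p$-values with a decreasing density, of the sharp constant conjectured by Armstrong (2015).

REMARK 5.3. Two questions remain open. We do not treat the width for nonconcave $F$. Also, the least favorable $F$ in Lemma 3.2 need not be concave, so a bound that is valid only for concave $F$ might beat $W$ at some models. Theorem 5.1 shows that it cannot do so at all of them.

## 6. Confidence thresholds.

6.1. *Rate ceiling thresholds.* Fix $\alpha$ and a ceiling $c\in(0,1)$. Let $T$ be the largest $p$-value at which $\overline\Gamma\le c$, or 0 if there is none. By Theorem 4.1, $\mathsf P\{\Gamma(T)\le c\}\ge1-\alpha$ for all $m\ge3$, $a$ and $F$. We compare $T$ with the oracle threshold $t_c$, which solves $\pi t_c=cG(t_c)$.

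THEOREM 6.1. *Fix a concave model with $\inf f=0$. Suppose that $0<t_c<1$, that $af$ is continuous and positive at $t_c$, and that $\delta=\pi-cg(t_c)>0$. Let $W=W(t_c,L)$. Then*

$$mG(t_c)-R(T)\le(1+o_P(1))\,\frac{g(t_c)W}{\delta}.$$

*Every threshold $T'$ with $\mathsf P_{a,F}\{\Gamma(T')>c\}\le\alpha/\log m$ for all $a$ and $F$ satisfies*

$$mG(t_c)-R(T')\ge(1-o_P(1))\,\frac{g(t_c)W}{\delta}.$$

PROOF. The function $u=\pi+\sqrt{2\pi L/m}\,I_{t_c}$ is eventually feasible, so $W/\sqrt m\to\infty$. By (11) and $\inf g=\pi$, we have $W=o(m)$.

Let $h(t)=m(\pi t-cG(t))$. By the Dvoretzky–Kiefer–Wolfowitz inequality, $V-cR-h$ and $R-mG$ are $O_P(\sqrt m)$, uniformly in $t$. Fix $\varepsilon\in(0,1)$ and put

$$t_\pm=t_c-(1\pm\varepsilon)\frac W{m\delta}.$$

Then $h(t_\pm)=-(1\pm\varepsilon+o(1))W$ and $R(t_\pm)=mG(t_c)-(1\pm\varepsilon+o_P(1))g(t_c)W/\delta$.

By Theorem 4.2 and (3),

$$\overline V(t_+)-cR(t_+)\le(1+o_P(1))W+h(t_+),$$

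which is negative with probability tending to one. Since $\overline V$ and $R$ are constant between $p$-values, this implies $R(T)\ge R(t_+)$.

For the second claim, relabel as in Lemma 3.2 at the threshold $t_-$, with $\eta=\varepsilon/2$. By (3), $W(t_-,L)\sim W$. The function $h$ is convex and is eventually increasing on $[t_-,1]$. Hence, with probability tending to one, for all $t\ge t_-$,

$$V^*(t)-cR(t)\ge(1-\varepsilon/2)W(t_-,L)+h(t_-)-O_P(\sqrt m)>0.$$

On this event, $T'\ge t_-$ implies that the relabeled FDP at $T'$ exceeds $c$. By Lemma 3.2(ii), $\mathsf P\{T'\ge t_-\}\to0$. So $R(T')\le R(t_-)$ with probability tending to one. $\square$

6.2. *Examples.* In each example $\alpha$ is fixed.

EXAMPLE 1. Consider sparse one-sided normal tests with $a=m^{-\gamma}$ and alternative mean $\sqrt{2r\log m}$, at the threshold $t=m^{-v}$, $0<v<1$. Then $f(t)=m^{2\sqrt{rv}-r+o(1)}$ and $1-F(1/2)=m^{-r+o(1)}$. Proposition 3.1 applies when

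$$\gamma+r-2\sqrt{rv}<\frac{1-v}2<\gamma+r.$$

In this range $W\sim\sqrt{2mt\log\log m}$. For comparison, the basic Dvoretzky–Kiefer–Wolfowitz envelope has a margin of order $\sqrt m$. The basic Simes and Katsevich–Ramdas envelopes have margins of order $mt$.

EXAMPLE 2. Consider two-sided normal tests with a fixed alternative mean, a case outside GW's Theorem 6.2. In the pure representation, $af(1-y)\sim Ay^2$ for some $A>0$. At each fixed $t$, $W\sim mt\,d(2)$, which has order $mt(\log\log m/m)^{2/5}$.

The shape of the densities in $\mathcal Q$ matters for the constant. Take $\beta=1$, and estimate $\pi$ by counting the $p$-values above $1-h$, as in Storey (2002). The bias plus the deviation allowance at level $e^{-L}$ is

$$\frac{Ah}2+\sqrt{\frac{2\pi L}{mh}}\ge\frac32\Big(\frac{2\pi AL}m\Big)^{1/3}$$

for every $h$. By (9), our constant is $3^{1/3}$ in place of $3/2$.

EXAMPLE 3. Let $a$ be fixed and $F$ concave. The assumptions of GW's Theorem 6.2 imply that $m(1-F(s))\to0$ for each fixed $s>0$. For $s<1/2$, take the pair (8) with $s$ in place of $t$ and $\tau=\sqrt{L/(ms)}$. By (5), $W(1,L)\le C\sqrt{msL}+o(1)$, with $C$ independent of $s$. Hence $\sup_tW(t,L)=o(\sqrt{m\log\log m})$. At a fixed threshold, this is of smaller order than the margin in Remark 2.1 when $t_m$ is a negative power of $m$.

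## APPENDIX

**Algorithm for computing $\overline V$.** Let $P_{(1)}\le\cdots\le P_{(m)}$ be the ordered $p$-values. As $s$ increases between two consecutive $p$-values, no $q^{(s)}(P_i)$ increases. So the infimum in (13) may be restricted to $s\in\{0,P_{(1)},\ldots,P_{(m)}\}$.

STEP 0. Form $\mathcal Q$ and $\ell$, and let $n=R(t)$.

STEP 1. For each $q\in\mathcal Q$ and each such $s$, compute $v_i=\log q^{(s)}(P_{(i)})$.

STEP 2. For each positive $\theta$ among $v_1,\ldots,v_n$, evaluate

$$\frac1\theta\Big[\ell+\sum_{i\le n}(\theta-v_i)_++\sum_{i>n}(-v_i)_+\Big].$$

This function of $\theta$ is monotone between these points. It tends to infinity as $\theta\to0$ and to $n$ as $\theta\to\infty$.

STEP 3. Return the smallest of $n$ and the values found in Step 2.
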